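\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bishop-Phelps-Bollob\'as property in $C^*$-algebras]{The Bishop-Phelps-Bollob\'as property for operators between $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pair $(A,B)$ of $C^*$-algebras has the Bishop-Phelps-Bollob\'as property for operators if and only if $A$ is finite-dimensional or $B$ is subhomogeneous. When the range is commutative, or is any uniform algebra, the property holds with $\eta(\eps)=\eps^2/2$. This function is also valid, and optimal, for every pair $(C_0(L),C_0(\Omega))$, real or complex, in which $L$ has more than one point. Finally, we construct a uniform algebra on which the norm attaining operators into some $C(S)$ are not dense.
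\end{abstract}

\maketitle

\section{Introduction}

The theorem of Bishop and Phelps \cite{BP} says that norm attaining functionals are dense in every dual space. Bollob\'as \cite{Bol} added control of the point where the norm is attained, and we shall need the sharp form of his result. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$ over $\K=\mathbb R$ or $\C$. The space of bounded operators from $X$ into $Y$ is $\LL(X,Y)$, and a \emph{contraction} is an operator of norm at most one.

\begin{theorem}[{\cite[Corollary 2.4]{CKMMR}}]\label{BPB}
Let $0<\eps<2$, and let $x\in B_X$ and $\mu\in B_{X^*}$ satisfy $\re\mu(x)>1-\eps^2/2$. Then there are $u\in S_X$ and $\nu\in S_{X^*}$ with $\nu(u)=1$, $\|u-x\|<\eps$ and $\|\nu-\mu\|<\eps$.
\end{theorem}

The operator version is due to Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}.

\begin{definition}
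The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if for every $0<\eps<1$ there is $\eta(\eps)>0$ as follows. Whenever $T\in S_{\LL(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta(\eps)$, there are $W\in S_{\LL(X,Y)}$ and $u\in S_X$ with
\begin{equation}\label{goal}
\|Wu\|=1,\qquad \|u-x_0\|<\eps,\qquad \|W-T\|<\eps .
\end{equation}
\end{definition}

Let $K$ and $S$ be compact Hausdorff spaces. For real scalars, Johnson and Wolfe \cite{JW} proved the density of norm attaining operators from $C(K)$ into $C(S)$. Acosta, Becerra-Guerrero, Choi, Ciesielski, Kim, Lee, Louren\c co and Mart\'in \cite[Theorem 2.5]{ABC} then obtained the BPBp, with $\eta(\eps)=\eps^2/432$. The complex case was settled in 2026. Garc\'ia, Maestre and Rodr\'iguez-Vidanes \cite{GMR} proved density, and Dantas and del R\'io \cite{DR} proved the BPBp, by an argument which gives $\eta$ of order $\eps^4$. There are also theorems for Asplund operators into $C_0(\Omega)$ \cite{ACK} and into uniform algebras \cite{CGK}. The value $\eps^2/2$ is known for real Asplund operators into $C(S)$ \cite{CCXZZ}. Amrutam, Dey, Liu and Monika \cite{ADLM} obtained it for all operators into $C(S)$ when $S$ is extremally disconnected. Some hypothesis on the domain or on $S$ is needed, since density can fail for operators from $L_1[0,1]$ into $C(S)$ \cite{JW2,Sch}.

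In this paper we find the best function $\eta$ in the theorems of \cite{ABC} and \cite{DR}, and we determine exactly how far those theorems extend to noncommutative algebras. In section~\ref{sec:fun} we show that $\eta(\eps)=\eps^2/2$ works for operators from any $C^*$-algebra into any closed subalgebra of $C_0(\Omega)$, and for operators between real $C_0$-spaces. It is optimal for each commutative domain of dimension at least two (Theorem~\ref{thm:sharp}). Recall that a $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded. Section~\ref{sec:sub} gives the BPBp for such ranges, and section~\ref{sec:class} completes the classification (Theorem~\ref{thm:class}): \emph{a pair $(A,B)$ of $C^*$-algebras has the BPBp if and only if $A$ is finite-dimensional or $B$ is subhomogeneous.} For instance, the complex pairs $(c_0,\mathcal K(\ell_2))$ and $(\LL(\ell_2),\LL(\ell_2))$ fail the property. In section~\ref{sec:unif} we show that arbitrary uniform algebras, which are admissible as ranges, are not admissible as domains.

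For noncommutative ranges our function $\eta$ comes from a compactness argument and is not explicit. We do not decide whether norm attaining operators are dense for the pairs of $C^*$-algebras which fail the BPBp.

\section{Operators from a $C^*$-algebra into a function algebra}\label{sec:fun}

Throughout, $L$ and $\Omega$ are locally compact Hausdorff spaces. In this section $A$ is a (complex) $C^*$-algebra or a real space $C_0(L)$. Given an operator $\tau$ from $A$ into a finite-dimensional space $F$, let $Z(\tau)\subset A^*$ be the closed linear span of the functionals
$$
x\longmapsto y^*(\tau(axb))\qquad (y^*\in F^*,\ a,b\in A\cup\{1\}).
$$
We write $\sigma\ll\tau$ if $\sigma^*(F^*)\subset Z(\tau)$. For $\mu\in A^*$, the space $Z(\mu)$ is an $L$-summand, that is, $A^*=Z(\mu)\oplus_1Z'$ for some $Z'$. For $C^*$-algebras this is because $Z(\mu)^\perp$ is a $w^*$-closed ideal of $A^{**}$ \cite[Section III.2]{Tak}. In the real case, $Z(\mu)=L_1(|\mu|)$.

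\begin{lemma}\label{lem:scalar}
If $X=A$ and $\eps\le1$, the functional in Theorem~\ref{BPB} can be chosen with $\nu\ll\mu$.
\end{lemma}

\begin{proof}
Let $\nu_1$ be the component in $Z(\mu)$ of the functional $\nu$ given by the theorem. Then $\nu_1(u)=\|\nu_1\|$ and $\|\nu_1-\mu\|+1-\|\nu_1\|=\|\nu-\mu\|<\eps$. Hence $\nu_1\ne0$, and $\nu_1/\|\nu_1\|$ has the required properties.
\end{proof}

We now isolate what we need from the range.

\begin{definition}
Let $Y$ and $F$ be Banach spaces, with $F$ finite-dimensional. An \emph{$F$-chart} of $Y$ is a family $(e_s)_{s\in S}$ of contractions from $Y$ into $F$, indexed by a non-empty locally compact Hausdorff space, such that $s\mapsto e_sy$ is continuous for each $y\in Y$ and the following hold.
\begin{itemize}
\item[i)] For every $\Lambda\in\LL(F)$ there is $\widetilde\Lambda\in\LL(Y)$ with $e_s\widetilde\Lambda=\Lambda e_s$ for all $s$.
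\item[ii)] For every non-empty open $U\subset S$ and $\delta>0$ there are $P\in\LL(Y)$ and a non-empty open $U'\subset U$ such that $\|e_sP-e_s\|\le\delta$ for $s\in U'$, and
$$
\|Py+(I-P)z\|\le\max\Bigl\{\sup_{s\in U}\|e_sy\|,\|z\|\Bigr\}+\delta(\|y\|+\|z\|)\qquad(y,z\in Y).
$$
\end{itemize}
\end{definition}

The peak functions in the next proof are of the kind introduced in \cite{CGK}.

\begin{lemma}\label{lem:chart1}
Let $Y$ be a closed subalgebra of the real or complex space $C_0(\Omega)$, let $y_0\in Y$ and let $0\le c<\|y_0\|$. Then $Y$ has a $\K$-chart with $|e_sy_0|>c$ for all $s$.
\end{lemma}

\begin{proof}
By Zorn's lemma and compactness, the one-point compactification of $\Omega$ has a minimal closed subset $\Gamma$ on which every $y\in Y$ attains its maximum modulus. Let $S=\{s\in\Gamma:|y_0(s)|>c\}$ and $e_sy=y(s)$. Condition i) is trivial.

Let $U$ and $\delta$ be as in ii). By minimality, there are $h\in S_Y$ and $s_1\in U$ with $h(s_1)=1$ and $|h|<1$ on the compact set $\Gamma\setminus U$. For $0<r<1$, the function $\psi(\zeta)=\log(1-r\zeta)/\log(1-r)$ is holomorphic near the closed unit disc and has real Taylor coefficients. Also $\psi(0)=0$ and $\psi(1)=1$. Its values on the disc are within $O(1/|\log(1-r)|)$ of $[0,1]$, so $|\psi|+|1-\psi|\le1+\delta$ there if $r$ is close to $1$. For large $m$, the function $\varphi=\psi\circ h^m\in Y$ satisfies $|\varphi|\le\delta$ on $\Gamma\setminus U$. Let $P$ be multiplication by $\varphi$ and $U'=\{s\in U:|\varphi(s)-1|<\delta\}$. The inequality in ii) follows by estimating separately on $U$ and on $\Gamma\setminus U$.
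\end{proof}

The following result reduces our problem to operators with values in $F$. The simultaneous choice of a point and a separable subspace by nested open sets is the device of \cite[Lemma 6]{ADLM}, and the use of successive local perturbations goes back to \cite{JW}. What replaces the injectivity of the range, used in \cite{ADLM}, is the algebra structure of the domain.

\begin{proposition}\label{prop:local}
Let $(e_s)_{s\in S}$ be an $F$-chart of $Y$, let $T:A\to Y$ be a contraction and let $x_0\in A$. There are $s_0\in S$ and a separable closed $*$-subalgebra $A_0\ni x_0$ such that $\tau=e_{s_0}T|_{A_0}$ has the following property. For every contraction $\sigma:A_0\to F$ with $\sigma\ll\tau$ and every $\kappa>0$, there is a contraction $W:A\to Y$ with
$$
e_{s_0}W|_{A_0}=\sigma\qquad\text{and}\qquad\|W-T\|\le\|\sigma-\tau\|+\kappa .
$$
\end{proposition}

\begin{proof}
Fix a basis $(\Lambda_i)$ of $\LL(F)$ and operators $\widetilde\Lambda_i$ as in i), with $\Lambda_1$ and $\widetilde\Lambda_1$ the identities. For a countable set $D\subset A$, let $\VV(D)$ be the countable set of rational linear combinations of the operators $x\mapsto\widetilde\Lambda_iT(axb)$ with $a,b\in D\cup\{1\}$. In the complex case, rational means in $\mathbb Q+i\mathbb Q$.

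We construct countable rational $*$-subalgebras $D_1\subset D_2\subset\cdots$ containing $x_0$, and non-empty open sets $S=U_1\supset U_2\supset\cdots$. At step $n$ we treat one operator $V\in\VV(D_n)$. By diagonal enumeration, we arrange that each member of $\bigcup_n\VV(D_n)$ is treated infinitely often. Apply ii) to $U_n$ and $\delta=1/n$ to get $P_n$ and $U'$. By continuity, there are $x_n\in B_A$ and a non-empty open set $U_{n+1}$, with compact closure contained in $U'$, such that
\begin{equation}\label{eq:step}
\|e_sVx_n\|>\sup_{t\in U'}\|e_tV\|-1/n\qquad(s\in U_{n+1}).
\end{equation}
Let $D_{n+1}$ be generated by $D_n$ and $x_n$.

Choose $s_0\in\bigcap_nU_n$. Let $A_0$ be the closure of $\bigcup_nD_n$, and let $\VV$ be the norm closure of $\bigcup_n\VV(D_n)$, which is a linear space containing $T$. For $V\in\LL(A,Y)$ put
$$
q(V)=\lim_n\sup_{s\in U_n}\|e_sV\|,\qquad R(V)=e_{s_0}V|_{A_0}.
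$$
Then $q$ is a seminorm and $\|R(V)\|\le q(V)\le\|V\|$. By \eqref{eq:step} and continuity,
\begin{equation}\label{eq:generic}
q(V)=\|R(V)\|\qquad(V\in\VV).
\end{equation}
Moreover, $R(\VV)$ contains all the maps $x\mapsto\Lambda\tau(axb)$ with $\Lambda\in\LL(F)$ and $a,b\in A_0\cup\{1\}$. So its closure contains every $\sigma\ll\tau$.

\emph{Claim.} If $\|W\|\le1$, $q(V)\le1$ and $\delta>0$, there is a contraction $W'$ with $q(W'-V)<\delta$ and $\|W'-W\|<q(V-W)+\delta$.

Indeed, let $G_n=P_nV+(I-P_n)W$. Condition ii) gives $\limsup\|G_n\|\le1$. Used with $z=0$, it also gives $\limsup\|G_n-W\|\le q(V-W)$. Since $\|e_s(I-P_n)\|\le1/n$ on $U_{n+1}$, we have $q(G_n-V)\to0$. So $W'=G_n/\max\{1,\|G_n\|\}$ works for large $n$.

Now let $\delta_j=2^{-j}\kappa/4$ for $j\ge1$. Choose $V_j\in\VV$ with $\|R(V_j)\|\le1$ and $\|R(V_j)-\sigma\|<\delta_j$. Put $W_0=T$, and obtain $W_j$ by applying the claim to $W_{j-1}$, $V_j$ and $\delta_j$. By \eqref{eq:generic}, $\|W_1-T\|\le\|\sigma-\tau\|+2\delta_1$ and
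$$
\|W_{j+1}-W_j\|\le q(V_{j+1}-V_j)+q(V_j-W_j)+\delta_{j+1}\le3\delta_j\qquad(j\ge1).
$$
Thus $(W_j)$ converges to a contraction $W$ with $\|W-T\|\le\|\sigma-\tau\|+\kappa$. Since $\|R(W_j)-\sigma\|\le2\delta_j$, we have $R(W)=\sigma$.
\end{proof}

We can now improve \cite[Theorem 2.5]{ABC} and \cite[Theorem A]{DR}.

\begin{theorem}\label{thm:sharp}
Let $A$ be a $C^*$-algebra or a real space $C_0(L)$, and let $Y\neq\{0\}$ be a closed subalgebra of $C_0(\Omega)$ over the same field. Let $0<\eps\le1$. If a contraction $T:A\to Y$ and $x_0\in B_A$ satisfy $\|Tx_0\|>1-\eps^2/2$, then \eqref{goal} holds for some $W\in S_{\LL(A,Y)}$ and $u\in S_A$.

If $A=C_0(L)$, real or complex, and $L$ has at least two points, then the pair $(A,Y)$ does not have the BPBp with any larger value of $\eta(\eps)$.
\end{theorem}

\begin{proof}
Take a chart with $|e_sTx_0|>1-\eps^2/2$ for all $s$, and let $A_0$ and $\tau$ be given by Proposition~\ref{prop:local}. In the real case $A_0$ is again a $C_0$-space. Apply Lemma~\ref{lem:scalar} in $A_0$ to a unimodular multiple of $\tau$. We get $u\in S_{A_0}$ and a norm-one functional $\sigma\ll\tau$ with $|\sigma(u)|=1$, $\|u-x_0\|<\eps$ and $\|\sigma-\tau\|<\eps$. The proposition, with $\kappa<\eps-\|\sigma-\tau\|$, provides $W$.

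For optimality we use the example of \cite[Example 2.5]{CKMMR}, as in \cite[Remark 1]{ADLM}. Take $t_1\ne t_2$ in $L$, $y_0\in S_Y$, and $x_0\in S_A$ with $x_0(t_1)=1$ and $x_0(t_2)=1-\eps$. Put $\mu=(1-\frac\eps2)\delta_{t_1}+\frac\eps2\delta_{t_2}$ and $Tx=\mu(x)y_0$. Then $\|T\|=1$ and $\|Tx_0\|=1-\eps^2/2$. Suppose that $\|W\|=\|u\|=\|Wu\|=1$ and $\|u-x_0\|<\eps$. Choose $y^*\in S_{Y^*}$ with $y^*(Wu)=1$, and let $c=y^*(y_0)$. Since $|u(t_2)|<1$, the norm-one measure $W^*y^*$ has no atom at $t_2$. Therefore
\[
\|W-T\|\ge\|W^*y^*-c\mu\|\ge|c|\tfrac\eps2+1-|c|\bigl(1-\tfrac\eps2\bigr)\ge\eps.\qedhere
\]
\end{proof}

\section{Operators into a subhomogeneous $C^*$-algebra}\label{sec:sub}

From now on the scalars are complex. Let $H$ be a Hilbert space, let $\xi\in S_H$, and put $E=\xi^\perp\oplus\overline{\xi^\perp}$, where the bar denotes the conjugate Hilbert space. Given $\sigma:X\to\LL(H)$ and $w=(a,b)\in E$, we have
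$$
\langle\sigma(\cdot)(\xi+a),\xi+b\rangle=\mu+\alpha(w)+\gamma(w),
$$
where
$$
\mu=\langle\sigma(\cdot)\xi,\xi\rangle,\quad
\alpha(w)=\langle\sigma(\cdot)a,\xi\rangle+\langle\sigma(\cdot)\xi,b\rangle,\quad
\gamma(w)=\langle\sigma(\cdot)a,b\rangle .
$$
We call $(\mu,\alpha,\gamma)$ the \emph{blocks} of $\sigma$. The map $\alpha:E\to X^*$ is linear, $\gamma(\zeta w)=\zeta^2\gamma(w)$ for $\zeta\in\C$, and
\begin{equation}\label{eq:blocks}
\|\mu+\alpha(w)+\gamma(w)\|\le\|\sigma\|\bigl(1+\|w\|^2/2\bigr).
\end{equation}
If we replace $\mu$ and $\alpha$ by any $\mu'\in X^*$ and $\alpha'\in\LL(E,X^*)$, we get the blocks of an operator within $\|\mu'-\mu\|+2\|\alpha'-\alpha\|$ of $\sigma$.

For $0<\delta<1$, let $\sigma^\delta=D\sigma(\cdot)D$, where $D\xi=\xi$ and $D=(1-\delta)I$ on $\xi^\perp$. This operator has the same first block as $\sigma$, and $\|\sigma^\delta-\sigma\|\le2\delta\|\sigma\|$.

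\begin{lemma}\label{lem:shrink}
Given $0<\delta<1$ and $\theta_0>0$, there is $c>0$ such that $\sigma^\delta$ is a contraction whenever $\|\sigma\|\le1+c$ and
\begin{equation}\label{eq:near}
\|\mu+\alpha(w)+\gamma(w)\|\le1+(1+\delta)\|w\|^2/2\qquad(\|w\|\le\theta_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=(1-\delta)^{-2}$. Multiples of the vectors $\xi+a$ are dense in $H$, so it suffices to bound the left-hand side of \eqref{eq:near}, for all $w$, by
$$
N(w)=(1+\rho\|a\|^2)^{1/2}(1+\rho\|b\|^2)^{1/2}.
$$
We have $N(w)\ge(1+\rho\|w\|^2)^{1/2}$ and $\rho>1+\delta$. Hence \eqref{eq:near} gives the bound for $\|w\|\le\theta_1$, where $\theta_1>0$ depends only on $\delta$ and $\theta_0$. For $\|w\|>\theta_1$ we have $N(w)\ge(1+c)\|\xi+a\|\|\xi+b\|$, with $c>0$ depending only on $\delta$ and $\theta_1$.
\end{proof}

To verify \eqref{eq:near} we need second order information on the norm of $A^*$. Let $\pi$ be a representation of a $C^*$-algebra $A$ on a Hilbert space $K$. For $g=(p,q)\in K\oplus\overline K$ put $\omega_g=\langle\pi(\cdot)p,q\rangle$, so that $\|\omega_g\|\le\|g\|^2/2$. For fixed $g_0=(p_0,q_0)$ and real $\theta$,
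$$
\omega_{g_0+\theta g}=\omega_{g_0}+\theta\Delta g+\theta^2\omega_g,
\quad\text{where}\quad
\Delta g=\langle\pi(\cdot)p,q_0\rangle+\langle\pi(\cdot)p_0,q\rangle .
$$
The map $\Delta:K\oplus\overline K\to A^*$ is linear. The proof of the next lemma uses the classical M\"obius transformations of the unit ball (see \cite{Har}).

\begin{lemma}\label{lem:second}
Suppose that $p_0$ and $q_0$ are unit vectors and that $\mu=\omega_{g_0}$ has norm one. Let $\alpha,\gamma\in A^*$ and $c\ge0$ satisfy $\|\mu+\zeta\alpha+\zeta^2\gamma\|\le1+c|\zeta|^2$ for all $\zeta\in\C$. Then $\alpha=\Delta g$ for a unique $g\in(\ker\Delta)^\perp$. This vector is orthogonal to $g_0$, and
$$
\frac{\|g\|^2}2+\lim_{t\to0^+}\frac{\|\mu+t(\gamma-\omega_g)\|-1}{t}\le c .
$$
\end{lemma}

\begin{proof}
Extend $\pi$ and all functionals normally to $A^{**}$, and omit $\pi$ from the notation. For $z\in A^{**}$ let $Jz=(z^*q_0,zp_0)$. Then $J$ is conjugate-linear and $(\Delta g)(z)=\langle g,Jz\rangle$. So $(\ker\Delta)^\perp$ is the closure of $J(A)$.

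Let $\Phi=\{x\in B_{A^{**}}:\mu(x)=1\}$, and fix $x\in\Phi$ and $z\in A$. Note that $xp_0=q_0$ and $x^*q_0=p_0$, that is, $Jx=g_0$. For real $\theta$ define
$$
\begin{pmatrix}m_\theta\\ n_\theta\end{pmatrix}
=\exp\left(\theta\begin{pmatrix}0&z\\ z^*&0\end{pmatrix}\right)\begin{pmatrix}x\\ 1\end{pmatrix}.
$$
Differentiation shows that $m_\theta^*m_\theta-n_\theta^*n_\theta$ is constant, equal to $x^*x-1\le0$. So $x_\theta=m_\theta n_\theta^{-1}$ is a smooth curve in $B_{A^{**}}$ for $\theta$ near $0$. Its derivatives at $0$ are
$$
x'=z-xz^*x,\qquad x''=-x'z^*x-xz^*x'.
$$
Let $N(p,q)=(p-x^*q,\,q-xp)$, a real-linear map of norm at most $2$. Direct substitution gives
$$
Jx'=NJz,\qquad \mu(x'')=-\langle Jz,NJz\rangle .
$$
Also $\re\mu(x')=0$, because $\re\mu(x_\theta)$ is maximal at $\theta=0$.

Put $c'=c+\|\gamma\|$. For $y\in B_{A^{**}}$ and $t\ge0$, the hypothesis gives $\re\mu(y)+t|\alpha(y)|\le1+c't^2$. Hence
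$$
|\alpha(y)|^2\le4c'(1-\re\mu(y)).
$$
In particular $\alpha(x)=0$. Taking $y=x_\theta$, dividing by $\theta^2$ and letting $\theta\to0$, we get $|\alpha(z-xz^*x)|^2\le4c'\|Jz\|^2$. Replacing $z$ by $iz$ gives the same bound for $\alpha(z+xz^*x)$. Thus $|\alpha(z)|\le2\sqrt{c'}\,\|Jz\|$ for all $z\in A$. The Riesz representation theorem provides $g$, and $\langle g,g_0\rangle=\alpha(x)=0$.

Next, compare the terms of order $\theta^2$ in $\re(\mu+\theta\alpha+\theta^2\gamma)(x_\theta)\le1+c\theta^2$. We obtain
$$
\re\Bigl(-\tfrac12\langle Jz,NJz\rangle+\langle g,NJz\rangle+\gamma(x)\Bigr)\le c .
$$
Let $Jz$ tend to $g$. Since $\langle g,Ng\rangle=\|g\|^2-2\omega_g(x)$, it follows that
$$
\|g\|^2/2+\re(\gamma-\omega_g)(x)\le c\qquad(x\in\Phi).
$$
The limit in the statement is a directional derivative of the norm at $\mu$, so it equals $\max_{x\in\Phi}\re(\gamma-\omega_g)(x)$. This finishes the proof.
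\end{proof}

We write $M_n=\LL(\C^n)$.

\begin{proposition}\label{prop:matrix}
For every $n$ and $0<\eps<1$ there is $0<\eta_n(\eps)<1$ with the following property. If $A$ is a $C^*$-algebra, $\tau:A\to M_n$ is a contraction, $x\in B_A$ and $\|\tau x\|>1-\eta_n(\eps)$, then there are $u\in S_A$ and a contraction $\sigma\ll\tau$ with $\|\sigma u\|=1$, $\|u-x\|<\eps$ and $\|\sigma-\tau\|<\eps$.
\end{proposition}

\begin{proof}
Suppose that $(A_k,\tau_k,x_k)$ are counterexamples with $\|\tau_kx_k\|\to1$. Put $\delta=\eps/3$, fix a unit vector $\xi\in\C^n$, and let $(\mu_k^0,\alpha_k^0,\gamma_k)$ be the blocks of $\tau_k$. Multiplying $\tau_k$ by unitaries, we may assume that $\mu_k^0(x_k)\to1$. Lemma~\ref{lem:scalar} gives $u_k\in S_{A_k}$ and norm-one functionals $\mu_k\in Z(\tau_k)$ with
$$
\mu_k(u_k)=1,\qquad\|u_k-x_k\|\to0,\qquad\|\mu_k-\mu_k^0\|\to0 .
$$
By polar decomposition and the GNS construction, $\mu_k=\omega_{g_{0,k}}$ for a representation $\pi_k$ on a space $K_k$. Here $g_{0,k}=(p_k,q_k)$ is a pair of unit vectors and $p_k$ is cyclic. As $\pi_k(u_k)^*q_k=p_k$, the vector $q_k$ is cyclic too. So the associated map $\Delta_k$ takes its values in $Z(\mu_k)\subset Z(\tau_k)$.

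Let $\UU$ be a free ultrafilter on $\mathbb N$ and let $A$ be the $\ell_\infty$-sum of the $A_k$. A bounded sequence $\phi_k\in A_k^*$ defines a functional $(a_k)\mapsto\lim_\UU\phi_k(a_k)$ on $A$, whose norm is $\lim_\UU\|\phi_k\|$. Define $\mu$, $\alpha(w)$ and $\gamma(w)$ in this way from $\mu_k$, $\alpha_k^0(w)$ and $\gamma_k(w)$. By \eqref{eq:blocks},
$$
\|\mu+\zeta\alpha(w)+\zeta^2\gamma(w)\|\le1+|\zeta|^2\|w\|^2/2\qquad(\zeta\in\C,\ w\in E).
$$
The algebra $A$ acts on the ultraproduct $K$ of the spaces $K_k$, and $\mu=\omega_{g_0}$, where $g_0$ is the class of $(g_{0,k})$. Lemma~\ref{lem:second} gives vectors $g(w)\perp g_0$ with $\Delta g(w)=\alpha(w)$. By uniqueness, they depend linearly on $w$.

As $E$ is finite-dimensional, $g$ is represented by a bounded sequence of linear maps $g_k:E\to K_k\oplus\overline{K_k}$. After an orthogonal projection, we may assume that $g_k(w)\perp g_{0,k}$ for all $w$. Put $\alpha_k=\Delta_kg_k$, and let $\sigma_k$ have blocks $(\mu_k,\alpha_k,\gamma_k)$. Then $\sigma_k\ll\tau_k$. The sequences $\alpha_k(w)$ and $\alpha_k^0(w)$ define the same functional on $A$, so $\lim_\UU\|\sigma_k-\tau_k\|=0$.

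We check \eqref{eq:near} for $\sigma_k$. For $w\in S_E$ and $t>0$ put
$$
\rho_k(w)=\gamma_k(w)-\omega_{g_k(w)},\qquad
h_{t,k}(w)=\frac{\|g_k(w)\|^2}{2}+\frac{\|\mu_k+t\rho_k(w)\|-1}{t}.
$$
For fixed $t$, these functions are equicontinuous on the compact set $S_E$. So they converge uniformly along $\UU$ to a continuous function $h_t$. By convexity and Lemma~\ref{lem:second}, $h_t$ decreases as $t\downarrow0$ to a limit which is at most $1/2$. By compactness we can fix $0<t<1$ with $h_t<\frac12+\frac\delta4$ on $S_E$. The same inequality then holds for $h_{t,k}$, for all $k$ in some member of $\UU$.

Let $w\in S_E$, $0<\theta\le t$ and $\omega=\omega_{g_{0,k}+\theta g_k(w)}$. Orthogonality gives $\|\omega\|\le1+\theta^2\|g_k(w)\|^2/2$. Also $\|\omega-\mu_k\|\le C\theta$, with $C>0$ independent of $k$, $w$ and $\theta$. By convexity,
\begin{align*}
\|\mu_k+\alpha_k(\theta w)+\gamma_k(\theta w)\|&=\|\omega+\theta^2\rho_k(w)\|\\
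&\le\|\omega\|+\frac{\theta^2}{t}\bigl(\|\omega+t\rho_k(w)\|-\|\omega\|\bigr)\\
&\le1+\theta^2\bigl(h_{t,k}(w)+2C\theta/t\bigr).
\end{align*}
This gives \eqref{eq:near} with $\theta_0=\min\{t,\delta t/(8C)\}$. By Lemma~\ref{lem:shrink}, for all $k$ in some member of $\UU$ the operator $\sigma_k^\delta\ll\tau_k$ is a contraction and $\|\sigma_k^\delta-\tau_k\|<\eps$. Since $\|\sigma_k^\delta u_k\|\ge\mu_k(u_k)=1$, we have a contradiction.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $A$ and $B$ be $C^*$-algebras, and suppose that the irreducible representations of $B$ have dimension at most $N$. Then $(A,B)$ has the BPBp with $\eta(\eps)=\min_{n\le N}\eta_n(\eps)$.
\end{theorem}

\begin{proof}
Let $\|T\|=\|x_0\|=1$ and $\|Tx_0\|>1-\eta(\eps)$. In the spectrum of $B$, the set $O=\{\pi:\|\pi(Tx_0)\|>1-\eta(\eps)\}$ is non-empty and open. For each $m$, the representations of dimension at most $m$ form a closed set \cite[3.3.2 and 3.6.3]{Dix}. So, if $n$ is the largest dimension occurring in $O$, the $n$-dimensional members of $O$ form an open set. It is the spectrum of an ideal whose irreducible representations all have dimension $n$. Such an algebra consists of the continuous sections, vanishing at infinity, of a locally trivial $M_n$-bundle over its locally compact Hausdorff spectrum \cite[Theorem 3.2]{Fell}. Hence $B$ has a closed ideal $\mathcal I=C_0(\Omega,M_n)$ whose spectrum $\Omega$ is a non-empty open subset of $O$.

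Evaluation at $s\in\Omega$ extends uniquely to a representation $e_s:B\to M_n$. Identify $f\in C_0(\Omega)$ with $f1_n\in\mathcal I$, so that $(fb)(s)=f(s)e_sb$ for $b\in B$. In particular, $s\mapsto e_sb$ is continuous. Choose $f\in C_0(\Omega)$ equal to $1$ on a non-empty open set $S$. We claim that $(e_s)_{s\in S}$ is an $M_n$-chart. For i), take $\widetilde\Lambda b=\Lambda\circ(fb)\in\mathcal I$. For ii), take $Pb=\varphi b$, where $0\le\varphi\le1$ has compact support in $U$ and equals $1$ on a non-empty open set $U'$. The required inequality holds because every irreducible representation of $B$ either vanishes on $\mathcal I$ or is equivalent to some $e_s$ with $s\in\Omega$.

Proposition~\ref{prop:local} now gives $A_0$ and $\tau$, and $\|\tau x_0\|>1-\eta_n(\eps)$. Proposition~\ref{prop:matrix} gives $u$ and $\sigma$. The operator $W$ of Proposition~\ref{prop:local}, for small $\kappa$, satisfies \eqref{goal}.
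\end{proof}

\section{Operators between arbitrary $C^*$-algebras}\label{sec:class}

Two cases remain, and the first one does not use the product of the domain.

\begin{proposition}\label{prop:finite}
If $X$ is a finite-dimensional Banach space and $B$ is a $C^*$-algebra, then $(X,B)$ has the BPBp.
\end{proposition}

\begin{proof}
We first show that there is $\eta_0(\eps)>0$ which works for all contractions from $X$ into $\LL(H)$, all points of $B_X$ and all Hilbert spaces $H$. Suppose that $\tau_k:X\to\LL(H_k)$ and $x_k\in B_X$ are counterexamples with $\|\tau_kx_k\|\to1$, and let $\delta=\eps/3$. After multiplying by unitaries, we can choose unit vectors $\xi_k$ for which the blocks $(\mu_k,\alpha_k,\gamma_k)$ of $\tau_k$ satisfy $\mu_k(x_k)\to1$.

Fix an inner product on $X^*$. Passing to a subsequence, we assume that $x_k\to u$, $\mu_k\to\mu$ and $\alpha_k\alpha_k^*\to h$. Then $\mu(u)=1$. Let $Q$ be the orthogonal projection onto the range of $h$. We have $\|\alpha_k-Q\alpha_k\|\to0$. For large $k$, the maps $Q\alpha_k:E_k\to Q(X^*)$ have right inverses of norm at most some constant $C$. Let $\sigma_k$ have blocks $(\mu,Q\alpha_k,\gamma_k)$, so that $\|\sigma_k-\tau_k\|\to0$.

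We claim that, for some $\theta_0$, \eqref{eq:near} holds for all large $k$. Otherwise, along a subsequence, there are $0<\theta_k\to0$ and $w_k\in S_{E_k}$ such that, with $\beta_k=Q\alpha_k(w_k)$,
\begin{equation}\label{eq:bad}
\|\mu+\theta_k\beta_k+\theta_k^2\gamma_k(w_k)\|>1+(1+\delta)\theta_k^2/2 .
\end{equation}
We may assume that $\beta_k\to\beta$ and $\gamma_k(w_k)\to\gamma$ in $X^*$. Fix $j$ and put $d_j=C\|\beta_j-\beta\|$. For large $k$, choose $w_k'$ with $Q\alpha_k(w_k')=\beta_j$ and $\|w_k'-w_k\|\le C\|\beta_j-\beta_k\|$. Apply \eqref{eq:blocks} to $\sigma_k$ at $\theta_jw_k'$ and let $k\to\infty$. We get
$$
\|\mu+\theta_j\beta_j+\theta_j^2\gamma\|\le1+\theta_j^2\bigl((1+d_j)^2/2+d_j(2+d_j)\bigr).
$$
Since $d_j\to0$ and $\gamma_j(w_j)\to\gamma$, this contradicts \eqref{eq:bad} for large $j$, and the claim follows. By Lemma~\ref{lem:shrink}, for large $k$ the operator $\sigma_k^\delta$ is a contraction within $\eps$ of $\tau_k$, and $\|\sigma_k^\delta u\|=1$. This contradiction shows that $\eta_0$ exists.

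Now let $T:X\to B$ be a contraction and let $x\in B_X$ satisfy $\|Tx\|>1-\eta_0(\eps)$. Choose an irreducible representation $\pi$ on a space $H$ with $\|\pi(Tx)\|>1-\eta_0(\eps)$. It identifies $\LL(H)$ with an $\ell_\infty$-summand of $B^{**}$. Modifying this component of $T$, we obtain a contraction $W:X\to B^{**}$ and $u\in S_X$ with $\|Wu\|=1$, $\|W-T\|<\eps$ and $\|u-x\|<\eps$.

For $\lambda>0$, the principle of local reflexivity gives a $(1+\lambda)$-isometry $\Gamma$ from $W(X)+T(X)$ into $B$ which fixes $T(X)$ pointwise. For small $\lambda$, the operator $T'=\Gamma W/(1+\lambda)$ is a contraction into $B$ with $\|T'-T\|<\eps$, and $\|T'u\|$ is as close to $1$ as we please. So we can repeat this step with $\eps/2,\eps/4,\dots$ in place of $\eps$, making the values $\|T'u\|$ tend to $1$. The resulting operators and points converge, and the BPBp follows with $\eta(\eps)=\eta_0(\eps/2)$.
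\end{proof}

\begin{proposition}\label{prop:fail}
If $A$ is an infinite-dimensional $C^*$-algebra and $B$ is a $C^*$-algebra which is not subhomogeneous, then $(A,B)$ fails the BPBp.
\end{proposition}

\begin{proof}
Fix $n$ and let $\delta=1/100$. We construct $T:A\to B$ and $x_0\in S_A$ such that
$$
\|Tx_0\|=1,\qquad \|T\|^2\le1+n^{-1/2},
$$
and such that no norm-one $W$ and $u$ satisfy $\|Wu\|=1$, $\|u-x_0\|\le\delta$ and $\|W-T\|\le\delta$. Normalizing $T$ and letting $n\to\infty$ then shows that the BPBp fails for $\eps=1/200$.

By Kadison's transitivity theorem, some $C^*$-subalgebra of $B$ has $M_{n+1}$ as a quotient. The cone $C_0((0,1],M_{n+1})$ is projective \cite[Theorem 10.2.1]{Lor}, so evaluation at $1$ lifts to a $*$-homomorphism $\Psi$ from the cone into that subalgebra. The map $\iota(m)=\Psi(t\mapsto tm)$ is a linear isometry from $M_{n+1}$ into $B$. Let $f_{ij}$, $0\le i,j\le n$, be the images of the matrix units. Then $f_{00}\ge0$ and
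$$
f_{ij}^*=f_{ji},\qquad f_{0i}f_{j0}=\delta_{ij}f_{00}^2,\qquad f_{0i}f_{ii}f_{i0}=f_{00}^3 .
$$

The algebra $A$ has an infinite-dimensional commutative $C^*$-subalgebra. In it, Urysohn's lemma provides pairwise orthogonal positive norm-one elements $a_i$ $(1\le i\le n)$ and $c_\omega$ $(\omega\in\{-1,1\}^n)$, and a positive norm-one $x_0$ with $x_0a_i=a_i$ and $x_0c_\omega=0$. Let $\phi_i,\psi_\omega\in S_{A^*}$ extend characters of this subalgebra which take the value $1$ at $a_i$ and $c_\omega$, respectively. Put
$$
y_i=\sum_\omega\omega_ic_\omega,\qquad \widehat x(i)=2^{-n}\sum_\omega\omega_i\psi_\omega(x),\qquad
Tx=\frac1{\sqrt n}\sum_{i=1}^n\phi_i(x)f_{0i}+\sum_{i=1}^n\widehat x(i)f_{ii}.
$$
Thus $Ta_i=n^{-1/2}f_{0i}$, $Ty_i=f_{ii}$, and $Tx_0=\sum_iTa_i$ has norm one. For $x\in B_A$, Bessel's inequality gives $\sum_i|\widehat x(i)|^2\le1$. So, for $w\in\C^{n+1}$,
$$
\|\iota^{-1}(Tx)w\|^2\le\frac1n\Bigl(\sum_{i\ge1}|w_i|\Bigr)^2+\max_{i\ge1}|w_i|^2\le(1+n^{-1/2})\|w\|^2 .
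$$
The last step holds because the Gram matrix of two unit vectors with inner product $n^{-1/2}$ has norm $1+n^{-1/2}$.

Suppose that $W$ and $u$ exist. Let $B^{**}$ act on the space $H$ of the universal representation of $B$, and write $W$ also for $W^{**}$. There are unit vectors $\xi,\zeta\in H$ with $W(u)\xi=\zeta$. Let $p,q\in A^{**}$ be the spectral projections of $|u|$ and $|u^*|$ for the interval $(1/2,1]$, and put
$$
v=up=qu,\qquad a_i'=va_ip,\qquad y_i'=(1-q)y_i(1-p).
$$
We have $\|py_i\|\le2\|uy_i\|\le2\delta$, and likewise $\|qy_i\|\le2\delta$. Hence $\|y_i'-y_i\|\le4\delta$. If $a=\sum_i\pm a_i$, then $\|(1-p)a\|\le\frac43\|(1-u^*u)a\|\le3\delta$, so $\|vap-a\|\le7\delta$. Consequently, for all choices of signs,
\begin{equation}\label{eq:close}
\|Wy_i'-f_{ii}\|\le5\delta,\qquad\Bigl\|\sum_i\pm(Wa_i'-n^{-1/2}f_{0i})\Bigr\|\le8\delta .
\end{equation}

If $x\in qA^{**}p$ and $y\in(1-q)A^{**}(1-p)$ have norm at most one, then so do $x\pm y$. The parallelogram law gives
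\begin{equation}\label{eq:par}
\|W(x)w\|^2+\|W(y)w\|^2\le\|w\|^2\qquad(w\in H).
\end{equation}
Also, $u$ is the midpoint of $v$ and $v+2(u-v)$, and both lie in the unit ball. Hence $W(v)\xi=\zeta$, and so $W(v)^*\zeta=\xi$. By \eqref{eq:par}, $W(y_i')\xi=0$. Define
$$
g_i=f_{i0}\zeta,\qquad r_i=W(y_i')^*g_i,\qquad b_i=W(a_i')^*\zeta .
$$
These vectors have norm at most one, and $r_i\perp\xi$.

Since $W(u)^*\zeta=\xi$, we have $\|f_{00}\zeta\|=\|(Tx_0)^*\zeta\|\ge1-2\delta$. By Jensen's inequality,
$$
\langle f_{ii}g_i,g_i\rangle=\langle f_{00}^3\zeta,\zeta\rangle\ge\|f_{00}\zeta\|^3\ge1-6\delta .
$$
So \eqref{eq:close} gives $\|r_i\|\ge|\langle g_i,r_i\rangle|\ge1-11\delta$. Averaging over the signs in \eqref{eq:close}, we also get $\sum_i\|b_i-n^{-1/2}g_i\|^2\le(8\delta)^2$. Therefore
\begin{equation}\label{eq:lower}
\Bigl(\sum_i|\langle b_i,r_i\rangle|^2\Bigr)^{1/2}\ge1-19\delta .
\end{equation}

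On the other hand, apply \eqref{eq:par} with $x=v-a_i'=v(1-a_i)p$ and $y=y_i'$. It gives $|\langle w,\xi-b_i\rangle|^2+|\langle w,r_i\rangle|^2\le\|w\|^2$ for all $w$. So the Gram matrix $G$ of $\xi-b_i$ and $r_i$ satisfies $G\le I$. From $\det(I-G)\ge0$ we obtain
$$
|\langle b_i,r_i\rangle|^2\le(1-\|\xi-b_i\|^2)(1-\|r_i\|^2)\le44\delta\re\langle b_i,\xi\rangle .
$$
Since $\|\sum_ib_i\|\le1$, summing over $i$ and using \eqref{eq:lower} gives $(1-19\delta)^2\le44\delta$. This is false for $\delta=1/100$.
\end{proof}

Theorem~\ref{thm:sub} and Propositions~\ref{prop:finite} and~\ref{prop:fail} together give the classification.

\begin{theorem}\label{thm:class}
A pair $(A,B)$ of $C^*$-algebras has the Bishop-Phelps-Bollob\'as property if and only if $A$ is finite-dimensional or $B$ is subhomogeneous.
\end{theorem}

\section{Operators from a uniform algebra into a space of continuous functions}\label{sec:unif}

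Our last example combines Milne's way of generating a uniform algebra from a Banach space \cite{Mil} with an idea from the examples for $L_1[0,1]$ in \cite{JW2,Sch}. Let $K$ be the unit ball of $L_\infty[0,1]$ with the $w^*$-topology. Let $\mathcal A$ be the closed unital subalgebra of $C(K)$ generated by the functions $z\mapsto\int fz$ with $f\in L_2[0,1]$. This is a separable uniform algebra. Its elements are uniformly continuous for the $L_2$-norm, and they are holomorphic along complex lines.

Given integers $N$ and $M$, divide $[0,1]$ into $N$ equal intervals $I_j$, and each $I_j$ into $M$ equal intervals $I_{j,i}$. For $k\in\{1,\dots,M\}^N$, the set $E_k=\bigcup_jI_{j,k_j}$ has measure $1/M$. Let $\Theta_kz$ be the function which on $I_j$ equals the mean of $z$ over $I_{j,k_j}$. Then $g\circ\Theta_k\in B_{\mathcal A}$ for $g\in B_{\mathcal A}$, and
\begin{equation}\label{eq:theta}
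\|\Theta_kz\|_2^2\le M\int_{E_k}|z|^2 .
\end{equation}
We write $\mathbb E$ for the average over $k$.

\begin{lemma}\label{lem:sample}
For $g\in\mathcal A$ and $\delta>0$ there is $N$ such that $\mathbb E|g(\Theta_kz)-g(z)|\le\delta$ for all $z\in K$ and all $M$.
\end{lemma}

\begin{proof}
Let $f_N$ be the conditional expectation of $f\in L_2$ with respect to the partition $(I_j)$. As a function of $k$, the integral $\int f\Theta_kz$ is a sum of $N$ independent random variables. Its mean is $\int f_Nz$, and its variance is at most $\sum_j|\int_{I_j}f|^2\le\|f\|_2^2/N$. Hence
$$
\mathbb E\Bigl|\int f(\Theta_kz-z)\Bigr|\le N^{-1/2}\|f\|_2+\|f-f_N\|_2,
$$
which tends to $0$ as $N\to\infty$. This proves the statement for polynomials in the generators, and the general case follows by density.
\end{proof}

\begin{theorem}\label{thm:unif}
There is a compact metrizable space $S$ such that the norm attaining operators are not dense in $\LL(\mathcal A,C(S))$.
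\end{theorem}

\begin{proof}
Let $S=\{r\in K:\int(1-|r|)^{-1}\le2\}$. This set is convex and symmetric. By Fatou's lemma it is closed in $L_2$, so it is $w^*$-compact. Define
$$
(Tg)(r)=\tfrac12\bigl(g(r)-g(-r)\bigr)\qquad(g\in\mathcal A,\ r\in S).
$$
Then $\|T\|=1$, as one sees by taking $r=\rho\chi_{[0,1-\rho]}$ with $\rho$ close to $1$, and for $g$ the mean over $[0,1-\rho]$. It suffices to show that no $W$ with $\|W\|=1$ and $\|W-T\|\le1/4$ attains its norm. We claim that any such $W$ satisfies
\begin{equation}\label{eq:key}
|(Wg)(r)|+\tfrac15(1-|g(r)|)\le1\qquad(g\in B_{\mathcal A},\ r\in S).
\end{equation}

Replacing $r$ by $tr$ with $t\uparrow1$, we may assume that $\|r\|_\infty<1$ and $\int(1-|r|)^{-1}<2$. Fix $\delta>0$ and take $N$ from Lemma~\ref{lem:sample}. Then make the following choices, in this order.
\begin{itemize}
\item[i)] Take $0<\kappa<1$ such that $|g(z)-g(z')|\le\delta$ when $\|z-z'\|_2\le2\kappa$.
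\item[ii)] Take $m\ge1$ such that $\psi(\zeta)=((1+\zeta)/2)^m$ satisfies $|\psi(\zeta)|\le\delta$ when $|\zeta|\le1$ and $\re\zeta\le1-\kappa^2/2$.
\item[iii)] Take $\rho<1$ with $\rho>\max\{\|r\|_\infty,1-\kappa\}$ and $\psi(\rho)-\psi(-\rho)\ge9/10$.
\item[iv)] Take $M$ with $\int(1-|r|)^{-1}+(M(1-\rho))^{-1}\le2$.
\end{itemize}
Fix $k$ and put $G=g\circ\Theta_k$. Write $r=\upsilon|r|$ with $|\upsilon|=1$, let $(\epsilon_n)$ be the Rademacher functions, and define
$$
r_n=r+i\epsilon_n\upsilon\sqrt{\rho^2-|r|^2}\,\chi_{E_k},\qquad
\ell_n(z)=\frac M\rho\int_{E_k}z\,\overline{r_n}.
$$
Then $|r_n|=\rho$ on $E_k$, so $r_n\in S$ by iv), and $r_n\to r$ in the $w^*$-topology. Also $\ell_n\in B_{\mathcal A}$ and $\ell_n(\pm r_n)=\pm\rho$. By iii),
$$
|W(\psi\circ\ell_n)(r_n)|\ge\tfrac9{20}-\tfrac14=\tfrac15 .
$$

If $z\in K$ and $\re\ell_n(z)>1-\kappa^2/2$, then $M\int_{E_k}|z-r_n/\rho|^2<\kappa^2$. In this case \eqref{eq:theta} and iii) give $\|\Theta_kz-\Theta_kr_n\|_2\le2\kappa$, and so $|G(z)|\le|G(r_n)|+\delta$ by i). At every other $z\in K$ we have $|\psi(\ell_n(z))|\le\delta$. Thus $\|G+\lambda\,\psi\circ\ell_n\|\le1+\delta$ whenever $|\lambda|=1-|G(r_n)|$. Applying $W$, evaluating at $r_n$ and choosing the argument of $\lambda$, we obtain
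$$
|(WG)(r_n)|+\tfrac15(1-|G(r_n)|)\le1+\delta .
$$
Let $n\to\infty$ and average over $k$. By Lemma~\ref{lem:sample}, the left-hand side of \eqref{eq:key} is at most $1+3\delta$. This proves the claim.

Suppose now that $\|Wg\|=1$ for some $g\in B_{\mathcal A}$. By \eqref{eq:key}, $|g(r)|=1$ for some $r\in S$, and $|r|<1$ almost everywhere. Given $z\in K$, let $z_j$ equal $(1-1/j)z$ where $|r|\le1-1/j$, and $r$ elsewhere. The function $\zeta\mapsto g(r+\zeta(z_j-r))$ is holomorphic and bounded by $1$ on a complex neighbourhood of $[0,1]$. By the maximum principle, $g(z_j)=g(r)$. Since $z_j\to z$ in $L_2$, the function $g$ is constant. But then $Tg=0$ and $\|Wg\|\le1/4$, a contradiction.
\end{proof}

\end{document}
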